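\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title[Normalized ground states: a short proof]{Normalized ground states for the Sobolev critical NLS equation with combined nonlinearities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Soave's theorem on ground states of
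\[
-\Delta u=\lambda u+\mu|u|^{q-2}u+|u|^{2^*-2}u\quad\text{in $\R^N$},\qquad \int_{\R^N}|u|^2=a^2,
\]
for all $N\ge3$ and $2<q<2^*$. We trade the critical term of the energy for a multiple $t|u|_{2^*}^2$ of the squared critical norm. For every $t$ below the Sobolev constant, the resulting scale invariant quotient has a minimizer by the direct method. The ground state is one of these minimizers, and finding it is a problem in the single real variable $t$. The proof uses no Palais--Smale sequences, minimax principles or natural constraints, and it is the same in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equation
\begin{equation}\label{eq}
-\Delta u=\lambda u+\mu|u|^{q-2}u+|u|^{2^*-2}u\qquad\text{in $\R^N$},
\end{equation}
where $N\ge3$, $2<q<2^*=2N/(N-2)$ and $\mu>0$. It describes the standing waves of the Schr\"odinger equation with combined nonlinearities, whose dynamics was investigated by T.~Tao, M.~Visan and X.~Zhang \cite{TVZ}. We fix the mass of $u$ and regard $\lambda\in\R$ as an unknown. Thus, for $a>0$, we look for critical points of
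\[
E(u)=\frac12|\nabla u|_2^2-\frac\mu q|u|_q^q-\frac1{2^*}|u|_{2^*}^{2^*}
\qquad\text{on}\qquad
S_a=\{u\in H^1(\R^N,\C):\ |u|_2=a\}.
\]
These are exactly the solutions of \eqref{eq} lying in $S_a$, which are called \emph{normalized solutions}. Since $\inf_{S_a}E=-\infty$, ground states are understood as follows.

\begin{definition}
A \emph{ground state} is a critical point of $E|_{S_a}$ whose energy does not exceed that of any other critical point of $E|_{S_a}$.
\end{definition}

Their existence was proved by N.~Soave \cite{So}, and their nature depends on the position of $q$ with respect to the $L^2$-critical exponent $\bar p=2+4/N$. Soave builds a Palais--Smale sequence which almost satisfies the Pohozaev identity. For $q<\bar p$ he uses Ekeland's principle, and for $q\ge\bar p$ he applies a minimax theorem from \cite{Gh} to the augmented functional of L.~Jeanjean \cite{Je}. He then excludes bubbling by an analysis in the spirit of \cite{BN}. For $q\ge\bar p$ this rests on expansions of truncated bubbles, which differ for $N=3$, $N=4$ and $N\ge5$.

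The result has since been extended and reproved. For $q<\bar p$, L.~Jeanjean, J.~Jendrej, T.~T.~Le and N.~Visciglia \cite{JJLV} proved the compactness of all locally minimizing sequences, through continuity and subadditivity of the minimum with respect to the mass. For $q>\bar p$, J.~Wei and Y.~Wu \cite{WW} and X.~Li \cite{Li} removed the smallness assumption. S.~Chen and X.~Tang \cite{CT} gave a simpler minimax scheme, and test functions suited to all dimensions. The most direct approach known to us for $q\ge\bar p$ is minimization on the Pohozaev set, either within an $L^2$-ball, as in B.~Bieganowski and J.~Mederski \cite{BM} and J.~Mederski and J.~Schino \cite{MS}, or on the sphere, as in \cite{LC}. There one still has to prove that minimizing sequences neither vanish nor bubble, that no mass is lost, and that the Pohozaev constraint carries no multiplier.

\subsection{Main result}
Let $\cS$ and $C_{N,q}$ be the best constants in the Sobolev and Gagliardo--Nirenberg inequalities (see Section \ref{sec:pre}), and set
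\[
\gamma=\frac{N(q-2)}{2q}\in(0,1),\qquad \sigma=\gamma q,\qquad A_k=\{u\in S_a:\ |\nabla u|_2<k\}.
\]
Note that $\sigma-2$ has the sign of $q-\bar p$. We prove the following statement, which is \cite[Theorem 1.1]{So}.

\begin{theorem}\label{thm}
Let $N\ge3$ and $2<q<2^*$. There is $\alpha=\alpha(N,q)\in(0,+\infty]$ such that, whenever $a,\mu>0$ and
\begin{equation}\label{hp}
\mu a^{(1-\gamma)q}<\alpha,
\end{equation}
$E|_{S_a}$ has a ground state $\tilde u$ which is positive, radial and strictly radially decreasing, and which solves \eqref{eq} with $\lambda<0$. Its energy $m=E(\tilde u)$ has the following properties.
\begin{itemize}
\item[1)] If $q<\bar p$, then $m<0$, and there is $k>0$ such that every ground state belongs to the relatively open set $A_k$ and minimizes $E$ on it.
\item[2)] If $q\ge\bar p$, then $0<m<\cS^{N/2}/N$, and $\tilde u$ is of mountain pass type, in the sense of Lemma \ref{lem:mp}.
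\end{itemize}
\end{theorem}

The proof gives $\alpha$ as in \eqref{alpha sub} for $q<\bar p$, as in \eqref{alpha cr} for $q=\bar p$, and $\alpha=+\infty$ for $q>\bar p$. These values are at least as large as those in \cite{So}, and they agree with the later ones in \cite{JJLV,WW,Li}. Our contribution is the proof, not the range of parameters.

The idea is the following. Put $Q_t(u)=|\nabla u|_2^2-t|u|_{2^*}^2$. By Young's inequality,
\[
E(u)=\min_{t\ge0}\Big[\frac{t^{N/2}}N+\frac12Q_t(u)-\frac\mu q|u|_q^q\Big].
\]
For fixed $t$, the functional $Q_t$ scales like $|\nabla u|_2^2$, so the bracket behaves like the energy of a problem with a single power. It is therefore governed by the best constant
\begin{equation}\label{def g}
g(t)=\inf_{u\in S_a}R_t(u),\qquad\text{where}\quad R_t(u)=\frac{Q_t(u)}{|u|_q^{2/\gamma}}.
\end{equation}
For $0\le t<\cS$ this infimum is attained, with no condition on $q$, $\mu$, $a$ or the energy level. This is the only compactness argument in the paper. A minimizer solves \eqref{eq} up to two wrong coefficients. We correct one by a dilation and the other by the choice of $t$, and the same choice gives minimality of the energy.

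Several ingredients are classical. The quotient $R_0$ is that of M.~Weinstein \cite{We}. The lower semicontinuity of $Q_t$ is E.~Lieb's argument in \cite[Lemma 1.2]{BN}. Truncating a bubble by subtracting a constant goes back to T.~Aubin \cite{Au2}. A different one-parameter family of inequalities was used in \cite{KOPV} to describe solitons of the cubic-quintic equation. We are not aware of an earlier use of \eqref{def g} for the present problem.

\medskip

\noindent\textbf{Structure of the paper, and notation.} Section \ref{sec:pre} lists the standard facts that we use. Section \ref{sec:quot} studies the quotient $R_t$. Sections \ref{sec:sub}, \ref{sec:cr} and \ref{sec:sup} prove Theorem \ref{thm} for $q<\bar p$, $q=\bar p$ and $q>\bar p$. We write $H=H^1(\R^N,\C)$, and $|\cdot|_r$ is the norm of $L^r(\R^N)$. The parameters $a$ and $\mu$ are fixed, and $C$ denotes positive constants which may depend on $N$, $q$ and $a$.

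\section{Preliminaries}\label{sec:pre}

\subsection*{Sobolev and Gagliardo--Nirenberg inequalities}
For $u\in S_a$,
\begin{equation}\label{GN}
\cS|u|_{2^*}^2\le|\nabla u|_2^2,\qquad |u|_q^q\le\beta|\nabla u|_2^\sigma,\qquad\text{where }\beta=C_{N,q}^q\,a^{(1-\gamma)q}.
\end{equation}
The first inequality holds on all of $H$, so that
\begin{equation}\label{coer}
Q_t(u)\ge\Big(1-\frac t\cS\Big)|\nabla u|_2^2\qquad\text{for $u\in H$ and $0\le t<\cS$}.
\end{equation}
By \cite{Au1,Ta}, a positive multiple $U$ of $(1+|x|^2)^{-(N-2)/2}$ satisfies $|U|_{2^*}=1$ and $|\nabla U|_2^2=\cS$. Observe that $U\in L^r$ for every $r>N/(N-2)$.

\subsection*{Rearrangement and weak convergence}
Replacing $u\in H$ by the symmetric decreasing rearrangement of $|u|$ preserves all $L^r$-norms and does not increase $|\nabla u|_2$ \cite{LL}. The radial functions of $H$ embed compactly in $L^q$ \cite{St}. If $\{u_n\}$ is bounded in $L^r$, $1<r<\infty$, and $u_n\to w$ a.e., then $|u_n|_r^r=|w|_r^r+|u_n-w|_r^r+o(1)$ (the Brezis--Lieb lemma \cite{BL83}).

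\subsection*{Pohozaev identity and dilations}
Every solution $u\in H$ of \eqref{eq}, for any $\lambda\in\R$, is of class $C^2$ and satisfies
\[
P(u):=|\nabla u|_2^2-\mu\gamma|u|_q^q-|u|_{2^*}^{2^*}=0;
\]
see \cite{BK,BeLi}, \cite[Lemma 2.7]{Je}, and \cite{BL84} for vector valued solutions. Hence all critical points of $E|_{S_a}$ lie in $\cP=\{u\in S_a:P(u)=0\}$.

The dilation $(s\star u)(x)=e^{Ns/2}u(e^sx)$ preserves $S_a$ and is continuous in $s\in\R$ with values in $H$. It multiplies $|\nabla u|_2$, $|u|_{2^*}$ and $|u|_q^{1/\gamma}$ by the same factor $e^s$. In particular $R_t(s\star u)=R_t(u)$, and $\frac d{ds}E(s\star u)=P(s\star u)$.

Finally, let $\kappa(u)=|u|_{2^*}^{2^*-2}$. Then $|u|_{2^*}^2=\kappa(u)^{N/2-1}$ and $|u|_{2^*}^{2^*}=\kappa(u)^{N/2}$. Since $\frac12-\frac1{2^*}=\frac1N$,
\begin{equation}\label{EP}
E(u)=\frac{t^{N/2}}N+\frac12Q_t(u)-\frac\mu q|u|_q^q,\qquad P(u)=Q_t(u)-\mu\gamma|u|_q^q\qquad\text{for $t=\kappa(u)$}.
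\end{equation}
Consequently
\begin{equation}\label{E-P}
E(u)-\frac12P(u)=\frac{\kappa(u)^{N/2}}N+\Big(\frac12-\frac1\sigma\Big)\mu\gamma|u|_q^q.
\end{equation}

\section{Compactness for the quotient $R_t$}\label{sec:quot}

Let $\delta=1/\gamma-1>0$. Testing \eqref{def g} with $au/|u|_2$ gives
\begin{equation}\label{hom}
g(t)\le\Big(\frac{|u|_2}a\Big)^{2\delta}R_t(u)\qquad\text{for all $u\in H\setminus\{0\}$}.
\end{equation}
We call \emph{optimizer for $g(t)$} a nonnegative, radial, radially nonincreasing $w\in S_a$ with $R_t(w)=g(t)$. Every dilation of an optimizer is an optimizer.

\begin{proposition}\label{prop}
The function $g$ is positive and continuous on $[0,\cS)$, and for every $t\in[0,\cS)$ there is an optimizer for $g(t)$. If an optimizer $w$ satisfies
\begin{equation}\label{match}
Q_t(w)=\mu\gamma|w|_q^q\qquad\text{and}\qquad\kappa(w)=t,
\end{equation}
then $w$ is a positive, strictly radially decreasing solution of \eqref{eq}, with $\lambda<0$.
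\end{proposition}

\begin{proof}
By \eqref{GN} and \eqref{coer}, $g(t)\ge(1-t/\cS)\beta^{-2/\sigma}>0$. Formula \eqref{def g} defines $g$ on the whole of $(-\infty,\cS)$ as a finite infimum of affine functions of $t$. So $g$ is concave there, and hence continuous.

Take a minimizing sequence $\{u_n\}\subset S_a$. After rearranging and dilating, $u_n$ is nonnegative, radial and nonincreasing, and $|u_n|_q=1$. Then $Q_t(u_n)\to g(t)$, and $\{u_n\}$ is bounded in $H$ by \eqref{coer}. Along a subsequence, $u_n\to w$ weakly in $H$, strongly in $L^q$ and a.e., with $|w|_q=1$ and $|w|_2\le a$. Let $v_n=u_n-w$. By weak convergence, the Brezis--Lieb lemma and the subadditivity of $x\mapsto x^{2/2^*}$,
\[
|\nabla u_n|_2^2=|\nabla w|_2^2+|\nabla v_n|_2^2+o(1),\qquad |u_n|_{2^*}^2\le|w|_{2^*}^2+|v_n|_{2^*}^2+o(1).
\]
Thus $Q_t(u_n)\ge Q_t(w)+Q_t(v_n)+o(1)$, where $Q_t(v_n)\ge0$. Together with \eqref{hom}, this gives
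\[
0<R_t(w)=Q_t(w)\le g(t)\le(|w|_2/a)^{2\delta}R_t(w).
\]
Therefore $|w|_2=a$, and $w$ is an optimizer.

Any optimizer minimizes $R_t$ on $S_a$, so for some $\lambda\in\R$
\[
-\Delta w=\lambda w+\frac{Q_t(w)}{\gamma|w|_q^q}\,w^{q-1}+\frac t{\kappa(w)}\,w^{2^*-1}.
\]
Testing with $w$ gives $\lambda a^2=-\delta\,Q_t(w)<0$. Under \eqref{match} this equation is \eqref{eq}, and $w>0$ by the strong maximum principle. If $w$ were constant on an annulus, uniqueness for the radial ODE would make it constant on $\R^N$, which is impossible in $S_a$.
\end{proof}

For $q\ge\bar p$ we need to know how fast $g$ vanishes at $\cS$.

\begin{lemma}\label{lem:bubble}
If $q\ge\bar p$, then $g(\cS-\eps)=o(\eps^{1-2/\sigma})$ as $\eps\to0^+$.
\end{lemma}

\begin{proof}
Both $2^*-1$ and $\bar p$ exceed $N/(N-2)$, the latter because $N^2>8$. So $U\in L^{2^*-1}\cap L^{\bar p}$. Let $u_\eps=(U-\eps)^+\in H$. Then $|\nabla u_\eps|_2^2\le\cS$ and $|u_\eps|_{2^*}\le1$, and $|u_\eps|_q$ stays bounded away from $0$ as $\eps\to0^+$. Pointwise we have $u_\eps^{2^*}\ge U^{2^*}-2^*\eps U^{2^*-1}$, by convexity, and $u_\eps^2\le\eps^{-4/N}U^{\bar p}$, because $U>\eps$ where $u_\eps>0$. Hence
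\[
|u_\eps|_{2^*}^2\ge|u_\eps|_{2^*}^{2^*}\ge1-C\eps,\qquad |u_\eps|_2^2\le C\eps^{-4/N}.
\]
It follows that $Q_{\cS-\eps}(u_\eps)\le C\eps$, and \eqref{hom} yields $g(\cS-\eps)\le C\eps^{1-4\delta/N}$. Now $\delta\sigma=q-\sigma=2-(N-2)(q-2)/2\le4/N$, since $q\ge\bar p$. Using $N^2>8$ again, we get $4\delta/N\le16/(N^2\sigma)<2/\sigma$.
\end{proof}

When $\sigma\ne2$, the right value of $t$ will be a minimum point of
\begin{equation}\label{def phi}
\phi(t)=\frac{t^{N/2}}N+h(g(t)),\qquad\text{where}\quad h(\ell)=\Big(\frac12-\frac1\sigma\Big)\,\ell\,\Big(\frac\ell{\mu\gamma}\Big)^{\frac2{\sigma-2}}\quad\text{for $\ell>0$}.
\end{equation}
The function $\phi$ is continuous on $[0,\cS)$. The number $h(\ell)$ is the only critical value of $r\mapsto\ell r^2/2-\mu r^\sigma/q$ on $(0,\infty)$, and it is the minimum of this function if $\sigma<2$. Moreover $h'(\ell)=\frac12(\ell/(\mu\gamma))^{2/(\sigma-2)}>0$. If $Q_t(u)=\mu\gamma|u|_q^q$, then $R_t(u)=\mu\gamma|u|_q^{(\sigma-2)/\gamma}$, and therefore
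\begin{equation}\label{h}
h(R_t(u))=\frac12Q_t(u)-\frac\mu q|u|_q^q,\qquad h'(R_t(u))=\frac12|u|_q^{2/\gamma}.
\end{equation}

\begin{lemma}\label{lem:phi}
Let $\sigma\ne2$.
\begin{itemize}
\item[1)] Let $u\in S_a$ with $\kappa(u)<\cS$. If $P(u)=0$, or if $\sigma<2$, then $E(u)\ge\phi(\kappa(u))$.
\item[2)] For each $t\in[0,\cS)$ there is an optimizer $w$ for $g(t)$ with $Q_t(w)=\mu\gamma|w|_q^q$. If $\kappa(w)=t$, then $E(w)=\phi(t)$. Otherwise, $\phi(t')<\phi(t)$ for all $t'$ strictly between $t$ and $\kappa(w)$ and close enough to $t$.
\end{itemize}
\end{lemma}

\begin{proof}
1) Let $t=\kappa(u)$. We claim that $E(u)\ge t^{N/2}/N+h(R_t(u))$, which suffices since $h$ is increasing. If $P(u)=0$, equality holds by \eqref{EP} and \eqref{h}. If $\sigma<2$, use \eqref{EP} and the description of $h(\ell)$ as a minimum, with $\ell=R_t(u)$ and $r=|u|_q^{1/\gamma}$.

2) A dilation multiplies $Q_t(w)$ by $e^{2s}$ and $|w|_q^q$ by $e^{\sigma s}$, so the required equality can be arranged. If $\kappa(w)=t$, then $E(w)=\phi(t)$ by \eqref{EP} and \eqref{h}. In any case, the $C^1$ function
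\[
\psi(t')=\frac{(t')^{N/2}}N+h(R_{t'}(w)),\qquad t'\in[0,\cS),
\]
satisfies $\psi\ge\phi$ and $\psi(t)=\phi(t)$. By \eqref{h},
\[
2\psi'(t)=t^{N/2-1}-|w|_{2^*}^2=t^{N/2-1}-\kappa(w)^{N/2-1}.
\]
So if $\kappa(w)\ne t$, moving from $t$ towards $\kappa(w)$ strictly lowers $\psi$, and hence $\phi$.
\end{proof}

\section{$L^2$-subcritical perturbation}\label{sec:sub}

Let $\sigma<2$. Define $\tau\in(0,1)$, $k>0$ and $\alpha$ by
\begin{equation}\label{alpha sub}
1-\tau=\frac{1/2-1/2^*}{1/\sigma-1/2^*},\qquad k^{2^*-2}=\tau\cS^{2^*/2},\qquad\alpha=\frac{(1-\tau)k^{2-\sigma}}{\gamma C_{N,q}^q}.
\end{equation}
Assumption \eqref{hp} now reads $\mu\gamma\beta<(1-\tau)k^{2-\sigma}$. Hence the two inequalities in \eqref{GN} give, for $u\in S_a$,
\begin{equation}\label{chain}
(1-\tau)|\nabla u|_2^2\le\mu\gamma|u|_q^q\quad\Longrightarrow\quad u\in A_k\quad\Longrightarrow\quad\kappa(u)<\tau\cS.
\end{equation}

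\begin{proof}[Proof of Theorem \ref{thm} for $q<\bar p$]
Let $t$ be a minimum point of $\phi$ on $[0,\tau\cS]$, and let $m=\phi(t)\le\phi(0)<0$. Let $\tilde u$ be the optimizer given by Lemma \ref{lem:phi}(2). By \eqref{coer},
\[
(1-\tau)|\nabla\tilde u|_2^2\le Q_t(\tilde u)=\mu\gamma|\tilde u|_q^q,
\]
so $\tilde u\in A_k$ and $\kappa(\tilde u)\in(0,\tau\cS)$ by \eqref{chain}. The minimality of $t$ then forces $\kappa(\tilde u)=t$. Thus $E(\tilde u)=m$, and by Proposition \ref{prop} $\tilde u$ is a normalized solution with the stated sign, symmetry and multiplier. By \eqref{chain} and Lemma \ref{lem:phi}(1), $E\ge m$ on $A_k$.

Now let $u$ be any critical point of $E|_{S_a}$ with $E(u)<0$. Since $P(u)=0$,
\[
0>E(u)-\frac1{2^*}P(u)=\Big(\frac1\sigma-\frac1{2^*}\Big)\Big[(1-\tau)|\nabla u|_2^2-\mu\gamma|u|_q^q\Big].
\]
By \eqref{chain}, $u\in A_k$, and so $E(u)\ge m$. Therefore $\tilde u$ is a ground state, and every ground state lies in $A_k$ and minimizes $E$ there.
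\end{proof}

\begin{remark}
The number $\alpha$ in \eqref{alpha sub} is the constant $C'$ of \cite[Section 4]{So}, where the threshold is a minimum $\min\{C',C''\}$. The proof also shows that all ground states satisfy $|\nabla u|_2^{2-\sigma}\le\mu\gamma\beta/(1-\tau)$. So $k$ can be replaced by any smaller radius exceeding this bound on $|\nabla u|_2$, and the bound tends to $0$ with $\mu a^{(1-\gamma)q}$.
\end{remark}

\section{$L^2$-critical perturbation}\label{sec:cr}

For $\sigma=2$ we have $\gamma=2/\bar p$, and we take
\begin{equation}\label{alpha cr}
\alpha=\frac{\bar p}{2C_{N,\bar p}^{\bar p}},
\end{equation}
so that \eqref{hp} reads $\mu\gamma\beta<1$. The next lemma serves both this section and the following one.

\begin{lemma}\label{lem:mp}
Let $\sigma>2$, or let $\sigma=2$ and $\mu\gamma\beta<1$. Suppose that $\tilde u\in\cP$ and $m=E(\tilde u)=\min_\cP E>0$. For $k>0$ small, the class
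\[
\Gamma=\big\{\eta\in C([0,1],S_a):\ \eta(0)\in\overline{A_k},\ E(\eta(1))\le0\big\}
\]
satisfies
\[
\sup_{\overline{A_k}}E<m=\min_{\eta\in\Gamma}\ \max_{[0,1]}E\circ\eta.
\]
The minimum is attained by a path of dilations of $\tilde u$, along which $E$ is largest at $\tilde u$.
\end{lemma}

\begin{proof}
By \eqref{GN}, $P(u)\ge|\nabla u|_2^2-\mu\gamma\beta|\nabla u|_2^\sigma-\cS^{-2^*/2}|\nabla u|_2^{2^*}$. Hence, for $k$ small, $P>0$ and $E\le k^2/2<m$ on $\overline{A_k}$. By \eqref{E-P}, $E(u)\le0$ implies $P(u)<0$. So every path in $\Gamma$ meets $\cP$, and on it $\max E\ge m$.

On the other hand, $e^{-2s}P(s\star\tilde u)$ is strictly decreasing in $s$ and vanishes at $0$. Thus $s\mapsto E(s\star\tilde u)$ has its maximum at $s=0$. For $L$ large, the path $s\star\tilde u$ with $-L\le s\le L$, reparametrized on $[0,1]$, belongs to $\Gamma$.
\end{proof}

When $\tilde u$ is real and radial, so is the optimal path. The level is then unchanged if one admits only real radial paths, as is done in \cite{So}.

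\begin{proof}[Proof of Theorem \ref{thm} for $q=\bar p$]
Here $R_t(u)=Q_t(u)/|u|_q^q$. We have $g(0)\ge1/\beta>\mu\gamma$, while $g(t)\to0$ as $t\to\cS^-$ by Lemma \ref{lem:bubble}. Hence $g(t)=\mu\gamma$ for some $t\in(0,\cS)$. Take an optimizer $\tilde u$ for $g(t)$, dilated so that $\kappa(\tilde u)=t$. Then \eqref{match} holds, so Proposition \ref{prop} applies to $\tilde u$. By \eqref{E-P}, $m=E(\tilde u)=t^{N/2}/N\in(0,\cS^{N/2}/N)$.

If $u\in\cP$, then $Q_{\kappa(u)}(u)=\mu\gamma|u|_q^q\le Q_t(u)$, which means that $\kappa(u)\ge t$. So $E(u)=\kappa(u)^{N/2}/N\ge m$. Thus $\tilde u$ minimizes $E$ on $\cP$ and is a ground state. Lemma \ref{lem:mp} completes the proof.
\end{proof}

\section{$L^2$-supercritical perturbation}\label{sec:sup}

Let $\sigma>2$. We take $\alpha=+\infty$, so that $a$ and $\mu$ are arbitrary positive numbers.

\begin{proof}[Proof of Theorem \ref{thm} for $q>\bar p$]
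Now $h(\ell)$ is a positive multiple of $\ell^{\sigma/(\sigma-2)}$. Hence $\phi>0$, and Lemma \ref{lem:bubble} says exactly that $h(g(\cS-\eps))=o(\eps)$. Therefore
\[
\phi(\cS-\eps)=\frac{\cS^{N/2}}N-\frac{\cS^{N/2-1}}2\,\eps+o(\eps)\qquad\text{as $\eps\to0^+$}.
\]
It follows that $\phi$ attains its minimum $m$ over $[0,\cS)$ at some point $t$, and that $0<m<\cS^{N/2}/N$. Let $\tilde u$ be the optimizer given by Lemma \ref{lem:phi}(2). Since $\kappa(\tilde u)>0$ and $t<\cS$, the minimality of $t$ forces $\kappa(\tilde u)=t$. Thus $E(\tilde u)=m$, and Proposition \ref{prop} applies to $\tilde u$.

Let $u\in\cP$. If $\kappa(u)<\cS$, then $E(u)\ge m$ by Lemma \ref{lem:phi}(1). If $\kappa(u)\ge\cS$, then $E(u)\ge\cS^{N/2}/N>m$ by \eqref{E-P}. So $\tilde u$ minimizes $E$ on $\cP$ and is a ground state. Lemma \ref{lem:mp} completes the proof.
\end{proof}

\begin{remark}
The proof expresses the ground state energy through the single function $g$, which does not depend on $\mu$. Under \eqref{hp},
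\[
m=\begin{cases}
\min_{[0,\tau\cS]}\phi&\text{if $q<\bar p$},\\
t^{N/2}/N,\ \text{where $g(t)=2\mu/\bar p$},&\text{if $q=\bar p$},\\
\min_{[0,\cS)}\phi&\text{if $q>\bar p$}.
\end{cases}
\]
\end{remark}

\end{document}
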